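# Uniform Clutters of TDI Systems without Unimodular Regular Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a $d$-uniform clutter with the max-flow min-cut property and let $\mathcal A$ be the set of characteristic vectors of its edges. Dupont and Villarreal conjectured that the cone $\mathbb R_+\mathcal A$ has a unimodular regular triangulation, and they proved this for balanced clutters. We show that the conjecture is true for $d\le 2$ and false for every $d\geq 3$. One counterexample has $9$ vertices and $18$ edges. The conjecture remains false if the clutter is Cohen-Macaulay, if its blocker also has the max-flow min-cut property, or if it has a perfect matching and covering number $2$. The basic examples are complements of codes in complete multipartite clutters. For all such complements we prove that the packing property implies both the max-flow min-cut property and the existence of a unimodular cover.

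## 1 Introduction

Let $R=K[X]$ be a polynomial ring in a finite set of variables $X$ over a field $K$. Let $\mathcal C$ be a *clutter* on $X$, that is, a family $E(\mathcal C)$ of pairwise incomparable subsets of $X$, called edges. We write $v_f$ for the characteristic vector of $f\subset X$, and we set $\mathcal A=\{v_f\mid f\in E(\mathcal C)\}$. The monomials $x^{v_f}$ generate the *edge ideal* $I(\mathcal C)$ and the *edge subring* $K[\mathcal C]$. The clutter is *$d$-uniform* if every edge has $d$ vertices.

A *vertex cover* is a set of vertices meeting every edge. The least size of a vertex cover is denoted by $\alpha_0(\mathcal C)$, and the minimal vertex covers are the edges of the *blocker* $\Upsilon(\mathcal C)$. For $a\in\mathbb R^X$ and $B\subset X$ we put $a(B)=\sum_{u\in B}a_u$.

The clutter has the *max-flow min-cut property* (MFMC) if, for each $w\in\mathbb N^X$, there are edges $f_1,\ldots,f_k$, not necessarily distinct, such that
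$$v_{f_1}+\cdots+v_{f_k}\le w,\qquad k=\min\{w(B)\mid B \text{ is a vertex cover}\}.$$
It has the *packing property* if each minor $\mathcal C'$ has $\alpha_0(\mathcal C')$ pairwise disjoint edges. The first property implies the second, and the converse is a conjecture of Conforti and Cornuéjols [5, Conjecture 1.6].

If $\mathcal C$ is uniform and MFMC, then $\mathcal A$ is a Hilbert basis [7, Theorem 2.2.6]. If $\mathcal C$ is uniform and balanced, then every regular triangulation of $\mathbb R_+\mathcal A$ is unimodular [7, Theorem 2.4.6]. The latter theorem was offered as evidence for the following common strengthening.

**Conjecture 1.1** ([7, Conjecture 2.4.3], [9, Conjecture 5.3]) For every uniform MFMC clutter, some regular triangulation of $\mathbb R_+\mathcal A$ is unimodular.

We settle this conjecture for every edge size. Given a finite abelian group $G$, let $\mathcal C(G,d)$ be the clutter with vertices $x_{i,g}$, for $1\le i\le d$ and $g\in G$, whose edge ideal is
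$$\bigl(x_{1,g_1}x_{2,g_2}\cdots x_{d,g_d}\ \big|\ g_1+\cdots+g_d\neq 0\bigr).$$
Our main result is:

**Theorem 4.3** *If $|G|\ge3$ is odd and $d\ge 3$, then $\mathcal C(G,d)$ and its blocker are MFMC, but no regular triangulation of the cone of $\mathcal C(G,d)$ is unimodular.*

Thus the toric ideal of a uniform MFMC clutter need not have a square-free initial ideal. The conjecture does hold when edges and minimal vertex covers share at most two vertices (Proposition 4.1), and in particular when $d\le2$. So the failure at $d=3$ is the earliest possible.

The contents of the paper are as follows. In Section 2 we study the clutters obtained by removing a code from a complete multipartite clutter, and we prove the Conforti-Cornuéjols conjecture for them (Theorem 2.5). In Section 3 we show that a weaker form of Conjecture 1.1 survives for this family: the cone is a union of unimodular simplicial cones (Theorem 3.2). Section 4 contains the main theorem and its consequences. We do not decide whether every uniform MFMC clutter has a unimodular triangulation that is allowed to be non-regular.

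Normal $(0,1)$-polytopes without unimodular regular triangulations were first found by Ohsugi and Hibi [14]; see also [13], and see [10, 12] for the general picture. Their examples come from non-bipartite graphs, so they are not MFMC. We borrow from [14] the idea of adding up inequalities that any unimodular regular triangulation would force on its weight vector.

When all parts have two vertices, the clutters of Section 2 are cuboids [1] of resistant sets. Abdi, Cornuéjols and Lee [2] verified the replication conjecture for that class, and we claim no novelty for that case of Section 2. Abdi and Lee [3] studied multipartite clutters whose edges are the solutions of a linear system, whereas the edges of $\mathcal C(G,d)$ are the non-solutions of an equation. Other results on cones of MFMC clutters can be found in [11]. Our general references are [5, 15] for clutters and [16] for toric ideals.

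## 2 Complements of codes and max-flow min-cut

Let $d\ge 2$ and let $X$ be the disjoint union of sets $X_1,\ldots,X_d$, each with at least two elements. A *transversal* is a subset of $X$ with exactly one vertex in each $X_i$. The *distance* between transversals $f$ and $g$ is $|f\setminus g|$.

If this distance is $m$, the transversals contained in $f\cup g$ form the graph of an $m$-dimensional cube, where adjacency means distance $1$. We call it the *$m$-cube* spanned by $f$ and $g$. Two transversals $f',g'$ satisfy $v_{f'}+v_{g'}=v_f+v_g$ exactly when they are antipodal in this cube.

**Definition 2.1** A *code* is a set $\mathcal N$ of transversals, any two of which are at distance at least $2$. We denote by $\mathcal C(\mathcal N)$ the clutter whose edges are the transversals not in $\mathcal N$. The code is *thin* if no $3$-cube contains four members of $\mathcal N$.

*Notation* For a transversal $h$ and $u\in X_i\setminus h$, we write $h_u$ for the transversal $(h\setminus X_i)\cup\{u\}$. If $h\in\mathcal N$, then $h_u$ is an edge of $\mathcal C(\mathcal N)$.

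**Lemma 2.2** *The sets $X_1,\ldots,X_d$ and $X\setminus h$, for $h\in\mathcal N$, are vertex covers of $\mathcal C(\mathcal N)$. Every vertex cover contains one of them.*

**Proof.** The first assertion is clear. Let $B$ be a vertex cover containing no $X_i$. Then $X\setminus B$ contains a transversal $h$, which must lie in $\mathcal N$. If $X\setminus B$ had a further vertex $u$, it would contain the edge $h_u$. Hence $B=X\setminus h$. □

**Proposition 2.3** *For any code $\mathcal N$, the blocker of $\mathcal C(\mathcal N)$ is MFMC.*

**Proof.** The minimal vertex covers of the blocker are the edges of $\mathcal C(\mathcal N)$. So, given $w\in\mathbb N^X$, it suffices to find an edge $f$ together with $w(f)$ vertex covers whose characteristic vectors have sum at most $w$.

Let $m_i$ be the minimum of $w$ on $X_i$ and set $w'=w-\sum_i m_iv_{X_i}\geq 0$. The zero set $Z$ of $w'$ meets every $X_i$. If $Z$ contains an edge $f$, then $w(f)=\sum_i m_i$, and we take $m_i$ copies of each $X_i$.

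Otherwise $Z=h$ for some $h\in\mathcal N$, as in Lemma 2.2. Let $m$ be the minimum of $w'$ on $X\setminus h$, attained at $u$. Then
$$w\ge \sum_i m_iv_{X_i}+m\,v_{X\setminus h}\quad\text{and}\quad w(h_u)=\sum_i m_i+m,$$
so we may take $f=h_u$. □

The following exchange property is used in all that follows.

**Lemma 2.4** *Let $\mathcal N$ be a thin code and let $f,g$ be transversals at distance $m\ge2$. Then there are edges $f',g'$ of $\mathcal C(\mathcal N)$ with $v_{f'}+v_{g'}=v_f+v_g$.*

**Proof.** Let $S$ be the set of members of $\mathcal N$ in the $m$-cube spanned by $f$ and $g$. Assume that $S$ meets all $2^{m-1}$ antipodal pairs. Since $S$ is independent, it is incident with $m|S|\ge m2^{m-1}$ edges of the cube graph, that is, with all of them. Hence the complement of $S$ is also independent, and $S$ is one of the two colour classes of this connected bipartite graph.

If $m\ge3$, a colour class has four members in each $3$-dimensional face, contrary to thinness. If $m=2$, the other colour class is an antipodal pair that misses $S$, contrary to our assumption. □

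**Theorem 2.5** *For a code $\mathcal N$ the following are equivalent:*

(a) *$\mathcal C(\mathcal N)$ is MFMC.*

(b) *$\mathcal C(\mathcal N)$ has the packing property.*

(c) *$\mathcal N$ is thin.*

**Proof.** (a) ⇒ (b): This holds for all clutters [7, Proposition 2.2.13].

(b) ⇒ (c): Suppose that the $3$-cube spanned by $f,g$ contains four members of $\mathcal N$. They form a colour class, and the other class consists of edges. Delete the vertices outside $f\cup g$ and contract those in $f\cap g$. The resulting minor has four edges, any two of which meet, and each of its six vertices lies in exactly two edges. Its covering number is $2$, but it has no two disjoint edges.

(c) ⇒ (a): Let $w\in\mathbb N^X$ and let $k$ be the least weight of a vertex cover. Since $w(X_i)\ge k$ for all $i$, there are transversals $f_1,\ldots,f_k$ with $\sum_j v_{f_j}\le w$. Choose them with as few terms in $\mathcal N$ as possible, and suppose that $f_1=h\in\mathcal N$.

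If some $f_j$ were at distance at least $2$ from $h$, Lemma 2.4 would replace $f_1,f_j$ by two edges, contradicting our choice. Therefore
$$\sum_{j=1}^k|f_j\setminus h|\le k-1<w(X\setminus h),$$
where the last inequality holds because $X\setminus h$ is a vertex cover. Thus some $u\notin h$ lies in fewer than $w_u$ of the $f_j$. Replacing $f_1$ by the edge $h_u$ again contradicts our choice. Hence all the $f_j$ are edges. □

## 3 Unimodular covers

We keep the notation of Section 2. A set of edges is called *unimodular* if its characteristic vectors are part of a $\mathbb Z$-basis of $\mathbb Z^X$. Equivalently, these vectors are linearly independent and generate a subgroup with torsion-free quotient.

**Lemma 3.1** *Let $\sigma$ be a unimodular set of edges. If an edge $f$ has a vertex $u$ that lies in no member of $\sigma$, then $\sigma\cup\{f\}$ is unimodular.*

**Proof.** Linear independence is clear. If a real combination of the vectors of $\sigma\cup\{f\}$ is integral, then its $u$-entry shows that the coefficient of $v_f$ is an integer. The other coefficients are then integers because $\sigma$ is unimodular. □

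**Theorem 3.2** *Let $\mathcal N$ be a thin code and let $\mathcal A$ be the set of characteristic vectors of the edges of $\mathcal C(\mathcal N)$. Then $\mathbb R_+\mathcal A$ is equal to*
$$\Gamma=\{a\in\mathbb R_+^X\mid a(X_1)=\cdots=a(X_d);\ \ a(X\setminus h)\ge a(X_1)\ \text{ for all } h\in\mathcal N\}.$$
*Moreover, each $a\in\Gamma$ is a non-negative combination of the vectors of a unimodular set of edges contained in $\operatorname{supp}(a)$.*

**Proof.** Clearly $\mathcal A\subset\Gamma$, so it suffices to prove the last assertion. We use induction on the size of $W=\operatorname{supp}(a)$. We may assume $a\neq0$, so that $W$ meets every $X_i$.

We first claim that there is an edge $f\subset W$ such that
$$f\cup h\neq W\quad\text{for all }h\in\mathcal N. \tag{3.1}$$
If $|W\cap X_i|\ge3$ for some $i$, then $W$ contains two transversals at distance $1$. At least one of them is an edge, and it satisfies (3.1).

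Otherwise $W=f\cup g$ for two transversals at some distance $m\ge0$. If $m\ge2$, we may take both to be edges by Lemma 2.4. If $m\le1$, then $a(X\setminus f)<a(X_1)$ and $a(X\setminus g)<a(X_1)$, so both are edges because $a\in\Gamma$. In either case $g$ is the only transversal whose union with $f$ is $W$. This proves the claim.

Set $\lambda=\min_{u\in f}a_u$ and $a'=a-\lambda v_f$. The vector $a'$ is non-negative and has the same sum on every $X_i$.

Case (I): $a'\in\Gamma$. The support of $a'$ misses a vertex of $f$. We apply the induction hypothesis to $a'$ and add the edge $f$ by Lemma 3.1.

Case (II): $a'\notin\Gamma$. There is $h\in\mathcal N$ such that $\mu=a'(X_1)-a'(X\setminus h)>0$. Then
$$a'=\mu v_h+\sum_{u\notin h}a'_u\,v_{h_u}, \tag{3.2}$$
because both sides agree outside $h$ and have the same sum on each $X_i$. In particular $h\subset W$, and $W'=f\cup h$ is a proper subset of $W$ by (3.1). Since $a'_u=a_u$ for $u\notin f$, Eq. (3.2) gives
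$$a'':=a-\sum_{u\in W\setminus W'}a_uv_{h_u}=\lambda v_f+\mu v_h+\sum_{u\in f\setminus h}a'_uv_{h_u}. \tag{3.3}$$
Thus $a''$ is non-negative, is supported in $W'$, and has the same sum on every $X_i$.

We check that $a''\in\Gamma$. If $h'\in\mathcal N$ and $h'\ne h$, every transversal on the right of (3.3) differs from $h'$ and therefore meets $X\setminus h'$. Hence $a''(X\setminus h')\ge a''(X_1)$. For $h$ itself, each $h_u$ has exactly one vertex outside $h$, so
$$a''(X\setminus h)-a''(X_1)=a(X\setminus h)-a(X_1)\ge0 .$$

By induction, $a''$ is a non-negative combination of a unimodular set of edges contained in $W'$. We add the edges $h_u$, for $u\in W\setminus W'$, one at a time. Each brings the new vertex $u$, so the set stays unimodular by Lemma 3.1. By (3.3), the cone it generates contains $a$. □

**Corollary 3.3** *Assume that $\mathcal C(\mathcal N)$ has the packing property, and let $r$ be the rank of $\mathcal A$.*

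(a) *$\mathbb R_+\mathcal A$ has a unimodular cover, that is, it is a union of cones generated by subsets of $\mathcal A$ that are $\mathbb Z$-bases of $\mathbb Z\mathcal A$.*

(b) *For each $w\in\mathbb N^X$, some maximum packing of edges under $w$ uses at most $r$ distinct edges.*

**Proof.** By Theorems 2.5 and 3.2, the cone is the union of the finitely many closed cones generated by unimodular sets. Those of dimension $r$ have dense union, so they cover it. A unimodular set of size $r$ is a basis of $\mathbb Z^X\cap\mathbb R\mathcal A$, and hence of $\mathbb Z\mathcal A$. This proves (a).

For (b), apply Theorem 3.2 to the sum of the vectors of a maximum packing. The coefficients obtained are integers, and by uniformity they add up to the size of the packing. □

Part (a) is not a formal consequence of $\mathcal A$ being a Hilbert basis; see [4].

## 4 Regular triangulations and toric ideals

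Let $\mathcal C$ be a uniform clutter and let $\omega\in\mathbb R^{E(\mathcal C)}$. A set $\sigma$ of edges is a *cell* of $\omega$ if there is $\gamma\in\mathbb R^X$ such that
$$\langle\gamma,v_f\rangle=\omega_f\ \text{ for } f\in\sigma,\qquad \langle\gamma,v_f\rangle<\omega_f\ \text{ for } f\notin\sigma. \tag{4.1}$$
The cones generated by the maximal cells cover $\mathbb R_+\mathcal A$. If every cell is linearly independent, the cells form the *regular triangulation* induced by $\omega$.

The *index* of a maximal cell is the index in $\mathbb Z\mathcal A$ of the group generated by its vectors. The triangulation is *unimodular* if all indices are $1$. These notions do not change when an injective linear map is applied to $\mathcal A$. By [16, Corollary 8.9], a square-free initial ideal of the toric ideal of $K[\mathcal C]$ yields a unimodular regular triangulation.

We begin with the positive case, which concerns the dyadic clutters of [6]. It follows from a theorem of Sullivant [17, Theorem 2.4]: if the equation of each facet of a $(0,1)$-polytope takes only one non-zero value on the vertices, then all pulling triangulations of the polytope are unimodular with respect to the lattice generated by the vertices.

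**Proposition 4.1** *Let $\mathcal C$ be a $d$-uniform MFMC clutter. If $|f\cap B|\le2$ for every edge $f$ and every minimal vertex cover $B$, then $\mathbb R_+\mathcal A$ has a unimodular regular triangulation.*

**Proof.** The MFMC property gives
$$\operatorname{conv}(\mathcal A)+\mathbb R^X_+=\{a\ge0\mid a(B)\ge1\text{ for all }B\in E(\Upsilon(\mathcal C))\},$$
and $\operatorname{conv}(\mathcal A)$ is the face on which $a(X)=d$. Hence each facet of $\operatorname{conv}(\mathcal A)$ is defined by one of the functions $a_u$ or $a(B)-1$. These take only the values $0$ and $1$ on $\mathcal A$. So Sullivant's theorem applies, and pulling triangulations are regular. □

The obstruction in the general case rests on the next inequality.

**Lemma 4.2** *Let $a,b,c_1,c_2,c_3$ be distinct edges of a uniform clutter such that*

(i) *$\{a,b\}$ is the only pair of edges whose vectors add up to $v_a+v_b$, and*

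(ii) *$v_a+2v_b=v_{c_1}+v_{c_2}+v_{c_3}$.*

*If $\omega$ induces a unimodular triangulation, then*
$$\omega_a+2\omega_b<\omega_{c_1}+\omega_{c_2}+\omega_{c_3}.$$

**Proof.** Choose a maximal cell $\sigma$ whose cone contains $v_a+v_b$. The vectors of $\sigma$ form a basis of $\mathbb Z\mathcal A$, so $v_a+v_b$ is a non-negative integer combination of them. By uniformity the coefficients add up to $2$, and (i) forces $a,b\in\sigma$. Taking $\gamma$ as in (4.1), we get
$$\omega_a+2\omega_b=\langle\gamma,v_a+2v_b\rangle=\sum_{i=1}^3\langle\gamma,v_{c_i}\rangle\le\sum_{i=1}^3\omega_{c_i}.$$
Equality would place $c_1,c_2,c_3$ in $\sigma$, and (ii) would then be a linear dependence in $\sigma$. □

We can now prove the main theorem. We say that $\mathcal C$ is an *induced subclutter* of $\mathcal D$ if the edges of $\mathcal D$ contained in the vertex set of $\mathcal C$ are exactly the edges of $\mathcal C$.

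**Theorem 4.3** *Let $G$ be an abelian group of odd order at least $3$, let $d\ge3$, and let $\mathcal C=\mathcal C(G,d)$. Then:*

(a) *$\mathcal C$ and $\Upsilon(\mathcal C)$ are MFMC, $\alpha_0(\mathcal C)=|G|$, and $\mathcal C$ has a perfect matching.*

(b) *The cone of $\mathcal C$ has a unimodular cover.*

(c) *No regular triangulation of the cone of $\mathcal C$ is unimodular. The same is true for any uniform clutter having $\mathcal C$ as an induced subclutter.*

**Proof.** Set $X_i=\{x_{i,g}\mid g\in G\}$ and identify the transversals with the elements of $G^d$. For $g\in G^d$ let $s(g)=g_1+\cdots+g_d$. For $t\in G$ let $t\epsilon_i\in G^d$ have entry $t$ in position $i$ and zeros elsewhere. The set $\mathcal N=s^{-1}(0)$ is a code, and $\mathcal C=\mathcal C(\mathcal N)$.

(a), (b) Suppose that a $3$-cube contains four members of $\mathcal N$. They form a colour class. Starting from one of them, let $t_1,t_2,t_3\neq0$ be the steps along the three directions of the cube. Then
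$$t_1+t_2=t_1+t_3=t_2+t_3=0,$$
so $2t_1=0$. This is impossible because $|G|$ is odd. Hence $\mathcal N$ is thin, and Proposition 2.3, Theorem 2.5 and Corollary 3.3 apply.

By Lemma 2.2 we have $\alpha_0(\mathcal C)=\min\{|G|,\,d(|G|-1)\}=|G|$. The MFMC property gives $|G|$ pairwise disjoint edges, and these cover all $d|G|$ vertices.

(c) For an edge $a\in G^d$ put $t=s(a)\ne0$ and define
$$b(a)=a-t\epsilon_1-t\epsilon_2-t\epsilon_3,\qquad c_i(a)=b(a)+t\epsilon_i\quad(i=1,2,3).$$
We have
$$s(b(a))=-2t\neq0,\qquad s(c_i(a))=-t\neq0. \tag{4.2}$$
So $b(a)$ and the $c_i(a)$ are edges, and together with $a$ they are five distinct members of the $3$-cube spanned by $a$ and $b(a)$.

The antipodal pairs of this cube are $\{a,b(a)\}$ and $\{a-t\epsilon_i,\,c_i(a)\}$ for $i=1,2,3$. Since $a-t\epsilon_i\in\mathcal N$, condition (i) of Lemma 4.2 holds. It also holds in any clutter having $\mathcal C$ as an induced subclutter, because two edges whose vectors add up to $v_a+v_{b(a)}$ are contained in $a\cup b(a)$.

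In each position $i\le3$, the edge $c_i(a)$ agrees with $a$, and the other two edges $c_j(a)$ agree with $b(a)$. In the remaining positions all five edges agree. Thus condition (ii) holds as well. If $\omega$ induced a unimodular triangulation, we would therefore have
$$\omega_a+2\omega_{b(a)}<\omega_{c_1(a)}+\omega_{c_2(a)}+\omega_{c_3(a)}\qquad\text{for all }a\in E(\mathcal C). \tag{4.3}$$

Multiplication by $2$ is injective on $G$. So, by (4.2), each of $b(a),c_1(a),c_2(a),c_3(a)$ determines $t$, and hence determines $a$. The maps $b,c_1,c_2,c_3$ are therefore permutations of $E(\mathcal C)$. Adding the inequalities (4.3) over all edges gives
$$3\sum_{a\in E(\mathcal C)}\omega_a<3\sum_{a\in E(\mathcal C)}\omega_a,$$
a contradiction. □

**Example 4.4** For $G=\mathbb Z_3$ and $d=3$ we obtain the ideal
$$I=(x_iy_jz_k\mid 0\le i,j,k\le2;\ \ i+j+k\not\equiv0 \bmod 3),$$
which has $18$ generators in $9$ variables. Let $t_{ijk}$ be the variable of the toric ideal that corresponds to $x_iy_jz_k$. The edge $a=(1,0,0)$ gives the binomial
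$$t_{100}\,t_{022}^2-t_{122}\,t_{002}\,t_{020}.$$
There are $18$ such binomials, one for each edge. A square-free initial ideal would have to select the square-free term of each. This cannot happen, because the product of the $18$ square-free terms equals the product of the other $18$ terms.

**Corollary 4.5** *Conjecture 1.1 holds for all $d$-uniform clutters if and only if $d\le2$. For each $d\ge3$ there are counterexamples of each of the following kinds:*

(a) *with a perfect matching and any prescribed covering number $g\ge3$;*

(b) *with $R/I(\mathcal C)$ Cohen-Macaulay.*

*The toric ideals of these clutters have no square-free initial ideal.*

**Proof.** For $d\le2$ use Proposition 4.1. Let $d\geq3$. For (a), add to $\mathcal C(\mathbb Z_3,d)$ a set of $g-3$ disjoint edges on new vertices. Disjoint unions preserve the MFMC property.

For (b), attach to each vertex of $\mathcal C(\mathbb Z_3,d)$ an edge consisting of that vertex and $d-1$ new ones. By [7, Theorem 3.2.3] (see also [8]), this operation turns a $d$-uniform MFMC clutter into a Cohen-Macaulay MFMC clutter.

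In both cases $\mathcal C(\mathbb Z_3,d)$ is an induced subclutter, so Theorem 4.3(c) applies. □

The conjecture cannot be repaired by allowing cells of bounded index.

**Corollary 4.6** *For each $m\ge1$ there is a $3$-uniform MFMC clutter such that every regular triangulation of its cone has a maximal cell of index at least $2^m$.*

**Proof.** Take $m$ disjoint copies of $\mathcal C(\mathbb Z_3,3)$. By (4.1), the maximal cells of $\omega$ are the unions of one maximal cell from each copy, and indices multiply. By Theorem 4.3, each copy has a maximal cell of index at least $2$. □

Uniform clutters with a perfect matching and covering number $2$ are the subject of [7, Theorem 2.3.1]. The conjecture fails for them too.

**Proposition 4.7** *For each $d\ge6$ there is a $d$-uniform MFMC clutter with a perfect matching and covering number $2$ whose cone has no unimodular regular triangulation.*

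**Proof.** For $i=1,2,3$ let $P_i$ be the path with edges
$$E_i(0)=\{p_i,\bar q_i\},\qquad E_i(1)=\{\bar p_i,\bar q_i\},\qquad E_i(2)=\{\bar p_i,q_i\}.$$
For $g\in\mathbb Z_3^3$ set $F(g)=E_1(g_1)\cup E_2(g_2)\cup E_3(g_3)$. Let $\mathcal D$ be the $6$-uniform clutter whose edges are the sets $F(g)$ with $s(g)\ne0$.

The set $\{p_1,\bar p_1\}$ is a vertex cover, and $F(0,0,2)$, $F(2,2,0)$ form a perfect matching. So $\alpha_0(\mathcal D)=2$. The nine vectors $v_{E_i(j)}$ are linearly independent. Hence the vectors of $\mathcal D$ are the image of those of $\mathcal C(\mathbb Z_3,3)$ under an injective linear map, and the cone of $\mathcal D$ has no unimodular regular triangulation.

To prove that $\mathcal D$ is MFMC, fix a non-negative integral weight vector $w$ and let $k$ be the least weight of a vertex cover. Every vertex cover of $P_i$ covers $\mathcal D$, and the bipartite graph $P_i$ is MFMC. Thus there are $g^1,\ldots,g^k\in\mathbb Z_3^3$ with $\sum_jv_{F(g^j)}\le w$. Choose them with as few terms in $s^{-1}(0)$ as possible, and suppose that $h=g^1$ has $s(h)=0$. By Lemma 2.4, every $g^j$ is at distance at most $1$ from $h$.

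Let $B_i$ be $\{\bar p_i\}$, $\{p_i,q_i\}$ or $\{\bar q_i\}$, according as $h_i$ is $0$, $1$ or $2$, and put $B=B_1\cup B_2\cup B_3$. For every $g$, the number $|F(g)\cap B|$ is the distance from $g$ to $h$. So $B$ is a vertex cover of $\mathcal D$, and
$$\sum_j|F(g^j)\cap B|\le k-1<w(B).$$
Hence some vertex $u\in B_i$ is used fewer than $w_u$ times. By inspection there is $j\neq h_i$ with $E_i(j)\subset E_i(h_i)\cup\{u\}$. Changing the $i$th entry of $h$ to $j$ contradicts our choice. This settles the case $d=6$.

For larger $d$, replace each of $p_1$ and $\bar p_1$ by $d-5$ vertices lying in exactly the same edges as the vertex they replace. The covering number and the perfect matching are retained, and the vectors change by an injective linear map. The MFMC property is also retained, because only the least weight in each of the two new groups of vertices matters. □

Proposition 4.7 does not cover the edge sizes $3$, $4$ and $5$. The more important question left open is how much of Conjecture 1.1 survives without regularity.

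**Problem 4.8** Let $\mathcal C$ be a uniform MFMC clutter. Does $\mathbb R_+\mathcal A$ have a unimodular triangulation, not necessarily regular? Does it at least have a unimodular cover?

Corollary 3.3 answers the second question affirmatively for complements of codes. The proof of Theorem 4.3 uses the weight vector in an essential way and does not answer the first.

## References

[1] A. Abdi, G. Cornuéjols, N. Guričanová and D. Lee, Cuboids, a class of clutters, *J. Combin. Theory Ser. B* **142** (2020), 144–209.

[2] A. Abdi, G. Cornuéjols and D. Lee, Resistant sets in the unit hypercube, *Math. Oper. Res.* **46** (2021), 82–114.

[3] A. Abdi and D. Lee, From coordinate subspaces over finite fields to ideal multipartite uniform clutters, arXiv:2306.03613.

[4] W. Bruns, J. Gubeladze, M. Henk, A. Martin and R. Weismantel, A counterexample to an integer analogue of Carathéodory's theorem, *J. Reine Angew. Math.* **510** (1999), 179–185.

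[5] G. Cornuéjols, *Combinatorial Optimization: Packing and Covering*, SIAM, 2001.

[6] G. Cornuéjols, B. Guenin and F. Margot, The packing property, *Math. Program.* **89** (2000), 113–126.

[7] L. A. Dupont, *Rees Algebras, Monomial Subrings and Linear Optimization Problems*, PhD thesis, Cinvestav, 2010, arXiv:1006.2774.

[8] L. A. Dupont, E. Reyes and R. H. Villarreal, Cohen-Macaulay clutters with combinatorial optimization properties and parallelizations of normal edge ideals, arXiv:0805.3838.

[9] L. A. Dupont and R. H. Villarreal, Algebraic and combinatorial properties of ideals and algebras of uniform clutters of TDI systems, arXiv:0801.1478.

[10] C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, Existence of unimodular triangulations—positive results, *Mem. Amer. Math. Soc.* **270** (2021), no. 1321.

[11] J. Martínez-Bernal, E. O'Shea and R. H. Villarreal, Ehrhart clutters: regularity and max-flow min-cut, *Electron. J. Combin.* **17** (2010), R52.

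[12] S. Morales, Most $(0,1)$-polytopes are not normal, arXiv:2609.02778.

[13] H. Ohsugi, Toric ideals and an infinite family of normal $(0,1)$-polytopes without unimodular regular triangulations, *Discrete Comput. Geom.* **27** (2002), 551–565.

[14] H. Ohsugi and T. Hibi, A normal $(0,1)$-polytope none of whose regular triangulations is unimodular, *Discrete Comput. Geom.* **21** (1999), 201–204.

[15] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[16] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.

[17] S. Sullivant, Compressed polytopes and statistical disclosure limitation, *Tohoku Math. J.* **58** (2006), 433–445.
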